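\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ord}{\operatorname{ord}}

\title{Deriving the Seiberg-Witten Curve from the Blowup Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a converse to the blowup test of Losev, Nekrasov and Shatashvili. If the theta function of a principally polarized abelian variety obeys the ghost number selection rules of the $SU(N)$ theory in all the flux sectors, with a non-degeneracy condition, then the variety is the Jacobian of a Seiberg-Witten curve with $N_f<N$ flavors. Finitely many further Taylor coefficients fix the curve and the derivatives of its periods. No curve and no weak coupling expansion is assumed. We also find the exact domain of validity of the contact term identity for arbitrary masses.
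\end{abstract}

\section{Introduction and summary}

In the Seiberg-Witten solution \cite{SW} of $\mathcal N=2$ $SU(N)$ gauge theory with $N_f$ fundamental hypermultiplets the effective couplings $\tau_{il}$ form the period matrix of the curve
\be\label{curve}
\Sigma:\quad z+\frac{Q(x)}{z}=P(x),\qquad P=\prod_{\alpha=1}^{N}(x-\phi_\alpha),\qquad Q=\q\prod_{f=1}^{N_f}(x+m_f),
\ee
where $\sum_\alpha\phi_\alpha=0$. Losev, Nekrasov and Shatashvili \cite{LNS,issues} tested it by computing a contact term of the twisted theory in two ways, one of which uses the blowup of a point. For $N_f<N$ massless flavors they arrived at the identity
\be\label{lns}
4\pi i\,\frac{\p u_1}{\p a^i}\frac{\p u_j}{\p a^l}\frac{\p}{\p\tau_{il}}\log\Theta(\tau)
=\frac{1}{2N-N_f}\Big(a^i\frac{\p u_j}{\p a^i}-(j+1)u_j\Big).
\ee
Here $\Theta$ is an even theta constant, $u_j=\frac1{j+1}\sum_\alpha\phi_\alpha^{j+1}$, and the numerical factor is written in our normalization of the periods. They suggested that such identities distinguish the Seiberg-Witten families among families of abelian varieties.

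That the Seiberg-Witten curves pass the test is now well understood. The identity was derived from the Whitham hierarchy for the pure theory in \cite{GMMM} and for an even number of flavors in \cite{EGMM}. The blowup function was computed in \cite{MW,MM,EGM}, and recently with general matter and background fluxes in \cite{FS}. The curve itself has been obtained from instanton counting \cite{Nek,NO,NY}. Nakajima and Yoshioka \cite{NY} also proved uniqueness: the case $j=1$ of (\ref{lns}) determines the instanton series of the pure theory once the one-loop term is supplied. In rank one, where the abelian variety is itself a curve, its equation can be read off from the blowup formula \cite{FiSt,GNY}. To our knowledge the original question has remained open in higher rank: which abelian varieties can pass the test at all?

We answer it for $SU(N)$. The identity (\ref{lns}) turns out to impose no local restriction on the abelian variety (section 4). The ghost number argument behind it is much stronger. Applied to all the 't~Hooft fluxes through the exceptional curve, it requires finitely many derivatives of the theta function to vanish at $N-1$ points. We show that this, with a non-degeneracy condition supplied by Schubert calculus, forces the variety to be the Jacobian of (\ref{curve}). The terms of instanton number at most one then fix $P$, $Q$ and $\p u/\p a$. The argument works in a single vacuum, at any value of the coupling. Finally we determine all the arguments of the theta function for which the massive version of (\ref{lns}) holds. The theta constant form is correct exactly when $Q$ is a perfect square, so it fails for an odd number of massless flavors.

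The main statement is also a characterization of hyperelliptic Jacobians. It is a converse to the description, by Adler and van Moerbeke \cite{AvM}, of how the theta divisors meet on a Toda torus, and to a case of the Schur function expansion of theta functions \cite{SeWi,Nak}. The criteria of Shiota and Krichever \cite{Shi,Kri} require an equation to hold identically on the variety or on its theta divisor. The recent characterizations of hyperelliptic Jacobians \cite{MP,HJ,GS} use the dimension of the singular locus or the Seshadri constant. Our hypothesis concerns finite jets, and the proof reduces it to the classical criterion of Matsusaka \cite{Mat}.

\section{The microscopic and macroscopic blowup functions}

Throughout, $N\ge3$, $g=N-1$ and $N_f<N$. The gauge theory is used in this section only to formulate the test. The claims themselves are statements about theta functions, and their proofs use no physical input.

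Blow up a point, put $k$ units of flux through the exceptional curve, and insert the two-observables of $u_1,\dots,u_g$ on it with sources $t_1,\dots,t_g$. The result is a local operator $\CB_k(t)$, the blowup function. The $j$-th observable has ghost number $2j$, so we give $t_j$ the {\it weight} $j$. We write $v(f)$ for the lowest weight occurring in a power series $f$, and call the terms of this weight the {\it leading part} of $f$. The symbol $O_n$ denotes a series with $v\ge n$. We put $t(x)=\sum_{j=1}^g t_jx^j$, and $\oint f$ without a subscript is the coefficient of $x^{-1}$ in the expansion at large $x$.

In the microscopic theory the smallest moduli space with flux $k$ is the Grassmannian ${\rm Gr}(k,N)$ (see \cite{NY,NYl}). We twist the hypermultiplets so that they have no zero modes on it. Each additional instanton costs the weight $2N-N_f$:

\begin{table}[h]
\centering
\caption{Fluxes, moduli spaces and weights}
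\medskip
\begin{tabular}{llll}
\hline
Flux & Smallest moduli space & Lowest weight & Next instanton sector\\
\hline
$0$ & point & $0$ & $2N-N_f$\\
$1$ & $\mathbb P^{N-1}$ & $N-1$ & $3N-1-N_f$\\
$k$ & ${\rm Gr}(k,N)$ & $k(N-k)$ & $k(N-k)+2N-N_f$\\
\hline
\end{tabular}
\end{table}

\noindent
By localization the Grassmannian contributes, up to a constant,
\be\label{grass}
G_k(t)=\sum_{|I|=k}\frac{\exp\sum_{\alpha\in I}t(\phi_\alpha)}{\prod_{\alpha\in I,\,\alpha'\notin I}(\phi_\alpha-\phi_{\alpha'})}
=\pm\det\Big(\oint\frac{x^{i+l}e^{t(x)}}{P(x)}\Big)_{0\le i,l<k}.
\ee
Let $e^{t(x)}=\sum h_n(t)x^n$. The leading part of $G_k$ is $\pm\det(h_{g-i-l})$, the Schur function of a $k\times(N-k)$ rectangle. These $g$ polynomials have no common zero other than $t=0$. Indeed, if $h_g=\dots=h_{g-k+2}=0$, then the $k$-th determinant is $\pm h_{g-k+1}^k$, so that $h_g,\dots,h_1$ vanish one after another.

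In the macroscopic theory $\CB_k$ is a sum over abelian fluxes \cite{issues,MW,MM}. It has the form
\be\label{ir}
\CB_k=C_k\,e^{\ell_k(t)+q(t)}\,\theta_k(t),\qquad
\theta_k(t)=\theta\Big(\zeta+k\xi+\sum_{j=1}^g t_jU_j\Big),\qquad
\theta(w)=\sum_{n\in\IZ^g}e^{\pi i\,n\cdot\tau n+2\pi i\,n\cdot w}.
\ee
Here $\ell_k$ is linear, the quadratic form $q$ contains the contact terms, and $U_j=\p u_j/\p a$. We regard the low-energy data as unknown. Thus $\tau$ is {\it any} symmetric matrix with positive imaginary part, $\zeta$ and $\xi$ are any vectors, and $U_1,\dots,U_g$ is any basis of $\IC^g$. We denote by $\CA=\IC^g/(\IZ^g+\tau\IZ^g)$ the abelian variety. In the pure theory the flux is defined modulo $N$, so that $N\xi=0$ in $\CA$.

The exponential in (\ref{ir}) does not affect leading parts. Comparison of the two descriptions therefore gives the selection rule and the non-degeneracy condition:
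\begin{gather}
v(\theta_k)\ge k(N-k),\qquad k=1,\dots,g,\label{T1}\\
t=0\ \text{ is an isolated solution of }\ \theta_1=\dots=\theta_g=0.\label{T2}
\end{gather}
Keeping the subleading terms of $G_1$, and the one-instanton term of $\CB_0$ which comes from the root fluxes, gives two more conditions:
\begin{align}
\frac{\theta_1}{\theta_0}&=C\,e^{\ell(t)}\oint\frac{e^{t(x)}}{P}+O_{2N},\label{T3}\\
\frac{\p^2\log\theta_0}{\p t_1^2}&=c+\oint\frac{e^{t(x)}}{P}\ \oint\frac{Q\,e^{-t(x)}}{P}+O_{2N}.\label{T4}
\end{align}
The constants $C\neq0$, $c$ and the linear form $\ell$ are left unspecified.

Next we describe the data attached to a smooth curve (\ref{curve}). Put $y=2z-P$, so that $y^2=P^2-4Q$, and let $\infty_\pm$ be the points where $y\sim\pm x^N$. Choose canonical cycles $A_i,B_i$. Let $\omega_i$ be the normalized differentials and $\Delta$ the Riemann class: it has degree $g-1$, $2\Delta$ is canonical, and $\theta(w)=0$ exactly when $\Delta+w$ is effective. Set
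\be\label{data}
\xi=\infty_+-\infty_-,\qquad \zeta=g\,\infty_--\infty_+-\Delta,\qquad
\omega_i=\sum_{j\ge1}V^i_j\,s^{j-1}ds\quad\text{at }\infty_+,\quad s=1/x .
\ee
The differential $x^{g-j}dx/y$ vanishes at $\infty_+$ to order $j-1$, so $V_1,\dots,V_g$ is a basis. We normalize the periods as $a^i=-\oint_{A_i}x\,dz/z$. Varying at fixed $x$, and using $\log P=N\log x-\sum_{j\ge1}u_js^{j+1}$, we get
\be\label{var}
\delta a^i=\oint_{A_i}\Big(\delta P-\frac{\delta Q}{z}\Big)\frac{dx}{y},\qquad
\delta P\,\frac{dx}{y}=\Big(\sum_{j=1}^g\delta u_j\,s^{j-1}+O(s^g)\Big)ds\quad\text{at }\infty_+ .
\ee
At fixed $Q$ this says that $\omega_i=(\p P/\p a^i)\,dx/y$, and hence $V_j=\p u_j/\p a$ for $j\le g$.

Our main claims are the following.

\medskip\noindent
{\bf Claim A.} {\it The data $(\tau,\zeta,\xi,U)$ satisfy (\ref{T1}) and (\ref{T2}) if and only if $\tau$ is a period matrix of a smooth curve (\ref{curve}) with $N_f<N$, the points $\zeta,\xi\in\CA$ are given by (\ref{data}), and each $U_j$ lies in the span of $V_1,\dots,V_j$. In this case $N_f=0$ if and only if $N\xi=0$ in $\CA$.}

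\medskip\noindent
{\bf Claim B.} {\it Let $P$ and $Q$ be given as in (\ref{curve}). The data satisfy (\ref{T1})--(\ref{T4}) if and only if the curve (\ref{curve}) with these $P$ and $Q$ is smooth, $\tau$ is its period matrix, $\zeta$ and $\xi$ are given by (\ref{data}), and $U_j=V_j$ for all $j$.}

\medskip
Suppose, in particular, that some special geometry, with $\tau=\p a_D/\p a$ and $U_j=\p u_j/\p a$, passes the test over a connected open set of vacua with $Q$ fixed. By Claim B its matrices $\p a/\p u$ and $\p a_D/\p u$ are those of the curve. So $a$ and $a_D$ are the Seiberg-Witten periods, up to additive constants.

\section{Coulomb branch geometry}

The strategy is to show that the selection rule saturates the B\'ezout bound on $\CA$. The translates $\theta_2,\dots,\theta_g$ then cut out a curve through two points where the orders of all of them are known. These two points force the curve to occur with multiplicity $(g-1)!$, which leaves room only for a curve of minimal class. We assume (\ref{T1}) and (\ref{T2}) in sections 3.1 and 3.2.

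\subsection{Intersection of the theta divisors}

Let $D_k\subset\CA$ be the zero divisor of $\theta_k$. All $D_k$ have the same ample class $H$, with $H^g=g!$. Put $d_k=k(N-k)$, and note that $\prod_{k=1}^g d_k=(g!)^2$. For a point $w\in\CA$ let $v_w(f)$ be the lowest weight in the Taylor series of $f$ at $w$, in the coordinates $t_j-t_j(w)$. It does not change when $f$ is multiplied by a unit.

We need two standard bounds. First, let $f_1,\dots,f_g$ have an isolated common zero of multiplicity $\mu$ at $w$. The substitution $t_j-t_j(w)=s_j^{\,j}$ multiplies $\mu$ by $g!$ and turns $v_w$ into the usual order of vanishing. The multiplicity is at least the product of the orders, with equality only if the projectivized tangent cones do not meet \cite[Cor.~12.4]{Ful}. Therefore
\be\label{loc}
\mu\ge\frac1{g!}\prod_{k=1}^g v_w(f_k),
\ee
and equality implies that the leading parts have no common zero except the origin.

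Second, let $g$ effective divisors on $\CA$ have an isolated intersection of multiplicity $\mu$. After a small general translation of each divisor the whole intersection is finite, and $\mu$ of its points, counted with multiplicity, remain near the original one. So $\mu$ does not exceed the global intersection number.

For $D_1,\dots,D_g$ at the origin the two bounds read $g!\le\mu\le g!$. Hence $\mu=g!$, we have $v(\theta_k)=d_k$, and {\it the leading parts of $\theta_1,\dots,\theta_g$ have no common zero except $t=0$}.

The theta divisor is irreducible. Otherwise, by the decomposition theorem \cite[\S4.3]{BL}, $\CA=\CA'\times\CA''$ is a nontrivial product of principally polarized varieties, and $D_k=D_k'+D_k''$ with summands pulled back from the two factors. Fix $k$. The local intersection numbers of $D_k'$ and $D_k''$ with the other $g-1$ divisors add up to $g!$. They are bounded by $D_k'\cdot H^{g-1}$ and $D_k''\cdot H^{g-1}$, which are positive and also add up to $g!$. So $0\in D_k'$ for every $k$. Then all the $D_k$ contain $\{0\}\times\CA''$, contrary to (\ref{T2}).

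The divisors have no other common point. Consider the variety of all $(w,c_1,\dots,c_g)\in\CA^{g+1}$ with $w+c_k\in D_k$. It is isomorphic to $\CA\times\prod D_k$, hence irreducible, so the points lying over general $c$ are dense in it. For general small $c$ all the $g!$ solutions $w$ are close to $0$. A solution with $c=0$ is a limit of these, and is therefore $w=0$.

Translation by $-\xi$ turns $\theta_k$ into $\theta_{k-1}$. We have thus found that
\be\label{two}
D_1\cap\dots\cap D_g=\{0\},\qquad D_2\cap\dots\cap D_N=\{-\xi\}.
\ee
The two points are distinct, because $\xi=0$ would make all the $D_k$ equal. Since $D_1$ is ample, (\ref{two}) shows that $D_2\cap\dots\cap D_g$ has pure dimension one. It carries an effective cycle
$$
Z=D_2\cdots D_g,\qquad [Z]=H^{g-1}.
$$
Every component of $Z$ meets $D_1$ exactly at $0$, and $D_N$ exactly at $-\xi$.

\subsection{Reconstruction of the curve}

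\subsubsection{Orders along the curve}

Let $\Gamma$ be an irreducible component of $Z$, with reduced structure, and put $\kappa=H\cdot\Gamma$. For a branch $p$ of $\Gamma$ at $0$, with uniformizer $\sigma$, define
$$
\nu_p=\min_j\ \frac{\ord_p t_j}{j}>0 .
$$
Then $t_j=\gamma_j\sigma^{j\nu_p}+\dots$ with a nonzero vector $\gamma$, where $\gamma_j=0$ if $j\nu_p$ is not an integer. For any germ $f$ we have
\be\label{br}
\ord_pf\ge\nu_p\,v(f),
\ee
with equality exactly when the leading part of $f$ is nonzero at $\gamma$. The functions $\theta_2,\dots,\theta_g$ vanish on $\Gamma$, so their leading parts vanish at $\gamma$. The leading part of $\theta_1$ then does not, and $\ord_p\theta_1=g\nu_p$.

All the $\kappa$ zeros of $\theta_1$ on $\Gamma$ lie at $0$. At $-\xi$ the germs of $\theta_2,\dots,\theta_N$ are those of $\theta_1,\dots,\theta_g$ at $0$, and the same reasoning applies to $\theta_N$, whose order there is $d_g=g$. Hence
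\be\label{nu}
\sum_{p\ {\rm over}\ 0}\nu_p=\sum_{p\ {\rm over}\ -\xi}\nu_p=\frac{\kappa}{g}.
\ee

Now we differentiate along $\Gamma$.\footnote{The device of restricting the first non-vanishing derivative of a section to a subvariety is taken from the work on Seshadri constants \cite{EKL,Nakamaye}. Here it is used with weights and at two points simultaneously.}
Fix $k$ with $2\le k\le g$, and let $n$ be the minimum of $v_w(\theta_k)$ over $w\in\Gamma$. Choose a derivative $\p^I\theta_k$, of weight $\sum_j jI_j=n$, which does not vanish identically on $\Gamma$. All derivatives of smaller weight vanish on $\Gamma$. By the Leibniz rule, the restriction of $\p^I\theta_k$ to $\Gamma$ has the same factors of automorphy as $\theta_k$. It is therefore a nonzero section of a line bundle of degree $\kappa$ on the normalization of $\Gamma$.

The weighted order of $\p^I\theta_k$ is at least $d_k-n$ at $0$, and at least $d_{k-1}-n$ at $-\xi$. Counting its zeros with (\ref{br}) and (\ref{nu}) gives
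$$
\frac{\kappa}{g}(d_k-n)+\frac{\kappa}{g}(d_{k-1}-n)\le\kappa .
$$
Since $d_k+d_{k-1}-g=2(k-1)(N-k)$, we conclude that
\be\label{prop}
v_w(\theta_k)\ge(k-1)(N-k)\qquad\text{for all }w\in\Gamma,\quad 2\le k\le g .
\ee

\subsubsection{The cohomology class}

The class of $Z$ is $H^{g-1}$, so $\int_Z i\,dt_g\wedge d\bar t_g>0$. From now on let $\Gamma$ be a component on which $dt_g$ is not identically zero. At a general point $w\in\Gamma$ the hyperplane $t_g=t_g(w)$ is transversal to $\Gamma$ and meets no other component. The multiplicity of $\Gamma$ in $Z$ is then the local intersection number of $\theta_2,\dots,\theta_g$ and $t_g-t_g(w)$. The last function has weight $g$. By (\ref{loc}) and (\ref{prop}) the multiplicity is at least
$$
\frac{g}{g!}\prod_{k=2}^g(k-1)(N-k)=(g-1)!\,.
$$
So the cycle $Z-(g-1)!\,\Gamma$ is effective or zero.

Consider two integral alternating forms on $H^1(\CA,\IZ)$:
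$$
b(\alpha,\alpha')=\frac1{(g-1)!}\int_Z\alpha\wedge\alpha',\qquad b_\Gamma(\alpha,\alpha')=\int_\Gamma\alpha\wedge\alpha' .
$$
The first is dual to the principal polarization, and is unimodular. Hence $b_\Gamma(\alpha,\alpha')=b(S\alpha,\alpha')$ for an integral matrix $S\ne0$. Both forms vanish on $H^{1,0}$. So $S$ preserves $H^{1,0}$, and is self-adjoint there for the positive Hermitian form $i\,b(\alpha,\bar\alpha')$.

Both $b_\Gamma$ and $b-b_\Gamma$ are integrals over effective cycles, so the eigenvalues of $S$ lie in $[0,1]$. The product of the nonzero eigenvalues is an integer, and therefore each of them equals $1$. Thus $S$ is an orthogonal projector compatible with the lattice and the complex structure. If it were not the identity it would split $\CA$ as a polarized product, and the theta divisor would be reducible. We conclude that $b_\Gamma=b$, that is
\be\label{min}
[\Gamma]=\frac{H^{g-1}}{(g-1)!},\qquad \kappa=g .
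\ee
Matsusaka's criterion \cite{Mat}, \cite[\S11.8]{BL} states that an irreducible curve of this class is smooth of genus $g$, and that the inclusion identifies its polarized Jacobian with $\CA$. In particular $\tau$ is a period matrix of $\Gamma$, with $\omega_i=dw_i|_\Gamma$.

\subsubsection{The equation of the curve}

Denote the points $0$ and $-\xi$ of $\Gamma$ by $\infty_+$ and $\infty_-$. Then $\xi=\infty_+-\infty_-$. There is now one branch at each point, and (\ref{nu}) gives $\nu=1$ at both. So the holomorphic differential $dt_j$ vanishes to order at least $j-1$ at both $\infty_+$ and $\infty_-$.

For $j=g$ this accounts for all the $2g-2$ zeros. The nonconstant function
$$
x=dt_{g-1}/dt_g
$$
therefore has at most simple poles at $\infty_\pm$, and no others. As $\Gamma$ is not rational, both poles are present. Hence $\Gamma$ is hyperelliptic, with $y^2$ equal to a monic polynomial in $x$ of degree $2N$ with simple roots, and $y\sim\pm x^N$ at $\infty_\pm$. Shift $x$ to remove the term $x^{2N-1}$. Let $P$ be the polynomial part of the expansion of $y$ at $\infty_+$. Then $Q=(P^2-y^2)/4$ is a nonzero polynomial of degree less than $N$, and $z=(P+y)/2$ obeys (\ref{curve}).

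Since $dt_j$ vanishes to order $j-1$ at $\infty_+$, it annihilates $V_1,\dots,V_{j-1}$. So $U_1,\dots,U_j$ and $V_1,\dots,V_j$ span the same subspace for each $j$.

It remains to find $\zeta$. By Riemann's theorem the function $\theta(\eta+\int_{\infty_+}^p\omega)$, unless it vanishes identically, has a zero divisor linearly equivalent to $\Delta+\infty_+-\eta$. For $\eta=\zeta+\xi$ this divisor is $D_1\cdot\Gamma=g\,\infty_+$. Using $2\Delta\sim(g-1)(\infty_++\infty_-)$ we obtain the value of $\zeta$ in (\ref{data}). This proves the necessity in Claim A.

Let $o_f$ be the point $x=-m_f$, $z=0$. The divisor of $z$ is
\be\label{divz}
(z)=\sum_f o_f+(N-N_f)\,\infty_--N\,\infty_+ ,
\ee
so $N\xi\sim\sum_fo_f-N_f\infty_-$. This is zero for $N_f=0$. For $0<N_f\le g$ it is nonzero, because $\infty_-$ is not a Weierstrass point. This proves the last sentence of Claim A.

\subsection{Specific computations of the blowup functions}

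\subsubsection{Expansion on a Seiberg-Witten curve}

We now check that the data (\ref{data}), with $U_j=V_j$, satisfy (\ref{T1})--(\ref{T4}). This direction is a standard computation with tau functions (cf.\ \cite{MM,EGM,NYl}). We use the following results of Segal and Wilson \cite[\S\S5, 8, 9]{SeWi}; for points on the theta divisor see also \cite{Nak}.

Let $M$ be a divisor of degree $g-1$ containing $\infty_+$ with multiplicity $n$. Take the functions $f$ with $(f)+M\ge0$ away from $\infty_+$, expand them at $\infty_+$, and multiply by $x^{-n-1}$. They form a space $W$ of Laurent series. Its tau function $T(t)$ is the determinant of the projection of $e^{-t(x)}W$ onto the non-negative powers of $x$. It has three properties.
\begin{enumerate}
\item[(i)] $T=\sum_\lambda\pi_\lambda s_\lambda(-t)$, where $s_\lambda$ is the Schur function of weight $|\lambda|$. The Pl\"ucker coordinate $\pi_\lambda$ is a finite minor of the matrix of coefficients of a basis of $W$ whose $i$-th element, for large $i$, begins with $x^i$.
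\item[(ii)] $T=Ce^{\ell(t)+q(t)}\,\theta(M-\Delta+\sum t_jV_j)$, where $C\ne0$, $\ell$ is linear, and the quadratic form $q$ does not depend on $M$.
\item[(iii)] Where $T\neq0$, the closure of $W$ contains a unique element $\psi=e^{t(x)}(1+\psi_1/x+\dots)$, and $\psi_1=-\p_{t_1}\log T$.
\end{enumerate}

The function $\theta_k$ corresponds to $M_k=(k-1)\infty_++(g-k)\infty_-$. We take $0\le k\le g$ and write $W_k$, $T_k$. Let $[\ ]_+$ and $[\ ]_-$ denote the non-negative and the negative powers of $x$. Let $\varepsilon=Q/P+Q^2/P^3+\dots$ be the expansion of $z$ at $\infty_-$, so that $z=P-\varepsilon$ at $\infty_+$. The ring of functions regular away from $\infty_\pm$ is $\IC[x]\oplus z\,\IC[x]$. Imposing the condition at $\infty_-$, we find that $x^kW_k$ has the basis
\be\label{basis}
1,\ x,\ \dots,\ x^{g-k};\qquad x^iP-x^i\varepsilon-[x^i\varepsilon]_+,\quad i\ge0 .
\ee

Give $x$, $P$, $Q$ the degrees $1$, $N$, $2N$. The basis is homogeneous. By (i), $\pi_\lambda$ is a homogeneous polynomial of degree $|\lambda|-d_k$ in the coefficients of $P$ and $Q$. Every coefficient of $Q$ has degree at least $N+1$. Hence the terms of $T_k$ of order $r$ in $Q$ are $O_{d_k+r(N+1)}$.

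At $Q=0$ the span of (\ref{basis}) consists of the polynomials $f$ with $\oint x^if/P=0$ for $0\le i<k$. The minors of a subspace are proportional to the complementary minors of its equations. So $T_k$ reduces to the determinant of these $k$ equations evaluated on $e^{t(x)},\dots,x^{k-1}e^{t(x)}$, which is (\ref{grass}). The constant is $\pm1$, by comparison of the lowest terms. Thus
\be\label{tk}
T_k=\pm G_k+O_{d_k+N+1},\qquad T_0=1+O_{N+1}.
\ee
By (ii), $\theta_k$ has the same leading part as $G_k$, up to a constant. This gives (\ref{T1}) and (\ref{T2}). Both conditions are preserved by triangular changes of the basis $U_j$, so the proof of Claim A is complete. Since $d_1+N+1=2N$ and $q$ cancels in the ratio, (\ref{tk}) also gives (\ref{T3}).

For (\ref{T4}), note that by (\ref{basis}) the space $W_0$ is the graph of a map $K$ from polynomials to negative powers, with
$$
Kf=-\Big[\,\frac QP\,[f/P]_+\Big]_-+O(Q^2).
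$$
In (iii) we have $\psi=f+Kf$ with $f=e^{t(x)}+O(Q)$, and $\psi_1=\oint e^{-t(x)}Kf$. Therefore
$$
\p_{t_1}\log T_0=\oint e^{-t(x)}\,\frac QP\,\big[e^{t(x)}/P\big]_++O(Q^2).
$$
Differentiate once more and use $[xF]_+-x[F]_+=\oint F$. The result is the product of the two integrals in (\ref{T4}). The terms of second order in $Q$ are $O_{2N+2}$ in $\log T_0$, and hence $O_{2N}$ after two derivatives. The form $q$ contributes only to the constant $c$. This proves (\ref{T4}).

\subsubsection{Fixing the parameters}

Suppose that some data satisfy (\ref{T1})--(\ref{T4}) for given $P$ and $Q$. By Claim A they come from a smooth curve with polynomials $P'$ and $Q'$. Rescaling $x$, we may assume that $U_1=V_1$. Write $\sum t_jU_j=\sum t_j'V_j$. This change of variables is triangular and preserves the symbols $O_n$. By section 3.3.1 the conditions (\ref{T3}) and (\ref{T4}) also hold with $P',Q',t'$ and some $C',\ell',c'$.

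First restrict (\ref{T3}) to the line $t_2=\dots=t_g=0$. If $x^N/P=\sum p_nx^{-n}$, then
$$
\oint\frac{e^{t_1x}}{P}=\sum_{n\ge0}\frac{p_n\,t_1^{g+n}}{(g+n)!},\qquad p_0=1,\quad p_1=0 .
$$
The first two orders show that $C=C'$ and that $\ell=\ell'$ on this line. The remaining orders below $t_1^{2N}$ give $p_n=p_n'$ for $n\le N$. So $P=P'$.

Next write $t'(x)+\ell'(t')-\ell(t)=\sum t_jr_j(x)$, where $\deg r_j\le j$ and $r_1=x$. The two forms of (\ref{T3}) give $\oint(e^{\sum t_jr_j}-e^{t(x)})/P=O_{2N}$. Differentiating in $t_j$ and restricting to the line, we get
$$
\oint\frac{(r_j-x^j)\,e^{t_1x}}{P}=O(t_1^{2N-j}).
$$
For a nonzero polynomial $r$ of degree at most $g$, the integral $\oint re^{\pm t_1x}/P$ vanishes at $t_1=0$ to order exactly $g-\deg r$. This is less than $2N-j$. Hence $r_j=x^j$, that is $U_j=V_j$.

Finally, the two forms of (\ref{T4}) give
$$
\oint\frac{e^{t_1x}}{P}\ \oint\frac{(Q-Q')\,e^{-t_1x}}{P}=c'-c+O(t_1^{2N}).
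$$
If $Q\ne Q'$, the left hand side vanishes to an order between $g$ and $2g$, which is impossible. So $Q=Q'$, and Claim B is proved.

\subsection{Contact term identity with masses}

Let $\delta=\q\,\p/\p\q$ at fixed $a^i$ and $m_f$. For massless flavors, homogeneity shows that the right hand side of (\ref{lns}) equals $-\delta u_j$. By the heat equation its left hand side is $\p_{V_1}\p_{V_j}\log\theta$ at an even half-period. We therefore take arbitrary masses and ask for which $\eta\in\CA$, with $\theta(\eta)\ne0$, one has
\be\label{mass}
\p_{V_1}\p_{V_j}\log\theta(\eta)=-\,\q\frac{\p u_j}{\p\q},\qquad j=1,\dots,g .
\ee

Let $\Omega$ be the differential with vanishing $A$-periods whose only pole is $ds/s^2$ at $\infty_+$. By (\ref{divz}) the differential $-z\,dx/y$ has this pole and no other, and its zero divisor is
$$
R=\sum_fo_f+(2g-N_f)\,\infty_- .
$$
Put $\delta a^i=0$ and $\delta Q=Q$ in (\ref{var}), and use $Q/z=z-y$. This gives $\Omega=(\delta P-z)\,dx/y$.

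Fay's identity \cite[Cor.~2.12]{Fay}, with one point placed at $\infty_+$, reads
\be\label{fay}
\Psi_\eta(p):=\frac{\theta\big(\eta+\int_{\infty_+}^p\omega\big)\,\theta\big(\eta-\int_{\infty_+}^p\omega\big)}{\theta(\eta)^2\,E(p,\infty_+)^2}
=\Omega+\sum_i\p_{w_i}\p_{V_1}\log\theta(\eta)\ \omega_i ,
\ee
where the prime form $E$ is trivialized at $\infty_+$ by $ds$. Hence $\Psi_\eta+z\,dx/y$ is holomorphic. By (\ref{var}) its coefficient of $s^{j-1}ds$ is $\delta u_j+\p_{V_1}\p_{V_j}\log\theta(\eta)$ for $j\le g$. These $g$ coefficients determine a holomorphic differential. So (\ref{mass}) is equivalent to $\Psi_\eta=-z\,dx/y$, and therefore to the zero divisor of $\Psi_\eta$ being $R$.

By Riemann's theorem this zero divisor is $R_++R_-$, where $R_\pm$ are effective and $R_\pm\sim\Delta+\infty_+\pm\eta$. So (\ref{mass}) implies $R_+\le R$.

Conversely, let $R'\le R$ be effective of degree $g$, and put $\eta=R'-\infty_+-\Delta$. The divisor $R$ contains no fiber of $x$. Indeed, it does not contain $\infty_+$, and the point conjugate to $o_f$ has $z=P(-m_f)$. If this value is zero, then $o_f$ is a branch point and, by smoothness, a simple zero of $z$. On a hyperelliptic curve it follows that each of $R'$ and $R-R'$ is the only effective divisor in its class. As $\infty_+\notin R'$, we get $\theta(\eta)\ne0$, and then $R_+=R'$, $R_-=R-R'$.

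Such an $\eta$ is a half-period exactly when $R'\sim R-R'$, that is when $R=2R'$. This requires every root of $Q$ to have even multiplicity. We have proved:

\medskip\noindent
{\bf Claim C.} {\it On a smooth curve (\ref{curve}) with $N_f<N$, the identities (\ref{mass}) hold precisely at the points $\eta=R'-\infty_+-\Delta$, where $0\le R'\le R$ and $\deg R'=g$. They always hold at $\eta=\zeta$. They hold at a half-period if and only if $Q$ is a perfect square.}

\medskip
In particular, for massless matter the identities (\ref{lns}) hold with a suitable theta constant when $N_f$ is even, and with no theta constant when $N_f$ is odd. The even case is known \cite{GMMM,EGMM}, and so is the need for a shifted argument in the presence of matter \cite{GNY,FS}. What Claim C adds is the complete list of solutions.

\section{Remarks on the two-point identity}

One may ask whether the flux sectors are really needed, or whether (\ref{lns}) already restricts the abelian variety. Locally it does not.

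Fix a matrix $\tau^0$ with $\Theta(\tau^0)\ne0$. Put $\beta=2N-N_f$ and $L^{il}(\tau)=4\pi i\,\p_{\tau_{il}}\log\Theta$. We look for a prepotential $F(a)$ with $\tau_{il}=F_{il}$, where subscripts on $F$ denote derivatives. We also impose Matone's relation \cite{Matone}, $u_1=c_0(a^iF_i-2F)$ with a constant $c_0\neq0$. The case $j=1$ of (\ref{lns}) becomes a second order equation for $F$:
$$
\Phi:=L^{il}\,Y_iY_l-\frac1\beta\,(a^iY_i-2u_1)=0,\qquad Y_i=\frac{\p u_1}{\p a^i}=c_0\,(a^lF_{il}-F_i).
$$
At the point $a^0=(1,0,\dots,0)$ choose $F_{il}=\tau^0_{il}$. Then choose $F_i$ so that $Y$ is small and nonzero, and choose the value of $F$ so that $\Phi=0$. Since $\p\Phi/\p F_{11}=-c_0/\beta+O(|Y|)$ is nonzero, the Cauchy-Kovalevskaya theorem gives a holomorphic solution with this two-jet.

The other identities in (\ref{lns}) are the linear equations
$$
X(u_j)=(j+1)u_j,\qquad X=\big(a^l-\beta L^{il}Y_i\big)\frac{\p}{\p a^l}.
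$$
The vector field $X$ is transversal to the hyperplane $a^1=1$ at $a^0$. So these equations have solutions with arbitrary prescribed differentials $du_j(a^0)$, and we can make $u_1,\dots,u_g$ a coordinate system. Thus {\it every abelian variety with $\Theta\ne0$ belongs to a local special geometry satisfying Matone's relation and all the identities (\ref{lns})}. The uniqueness theorem of \cite{NY} relies on the boundary condition at weak coupling. Claims A and B need no boundary condition.

The condition (\ref{T2}) cannot be omitted from Claim A. Take a product of $g$ elliptic curves, with $\xi=0$, with $\zeta$ odd in each factor, and with $U_j$ along the $j$-th factor. Then $v(\theta_k)=g(g+1)/2\ge k(N-k)$ for all $k$.

The proof uses a feature of $SU(N)$: there are as many nontrivial fluxes as there are dimensions in $\CA$. For the other simple groups there are fewer, and the corresponding converse is not proved here.

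\begin{thebibliography}{99}
\bibitem{SW} N.~Seiberg, E.~Witten, Nucl. Phys. B426 (1994) 19; Nucl. Phys. B431 (1994) 484.
\bibitem{LNS} A.~Losev, N.~Nekrasov, S.~Shatashvili, {\it Testing Seiberg-Witten solution}, hep-th/9801061.
\bibitem{issues} A.~Losev, N.~Nekrasov, S.~Shatashvili, {\it Issues in topological gauge theory}, hep-th/9711108.
\bibitem{GMMM} A.~Gorsky, A.~Marshakov, A.~Mironov, A.~Morozov, {\it RG equations from Whitham hierarchy}, hep-th/9802007.
\bibitem{EGMM} J.~Edelstein, M.~G\'omez-Reino, M.~Mari\~no, J.~Mas, {\it $\mathcal N=2$ supersymmetric gauge theories with massive hypermultiplets and the Whitham hierarchy}, hep-th/9911115.
\bibitem{MW} G.~Moore, E.~Witten, {\it Integration over the $u$-plane in Donaldson theory}, hep-th/9709193.
\bibitem{MM} M.~Mari\~no, G.~Moore, {\it The Donaldson-Witten function for gauge groups of rank larger than one}, hep-th/9802185.
\bibitem{EGM} J.~Edelstein, M.~G\'omez-Reino, M.~Mari\~no, {\it Blowup formulae in Donaldson-Witten theory and integrable hierarchies}, hep-th/0006113; {\it Remarks on twisted theories with matter}, hep-th/0011227.
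\bibitem{FS} E.~Furrer, R.~K.~Singh, {\it $SU(N)$ QCD, four-manifolds and Segre numbers}, arXiv:2610.03874.
\bibitem{Nek} N.~Nekrasov, {\it Seiberg-Witten prepotential from instanton counting}, hep-th/0206161.
\bibitem{NO} N.~Nekrasov, A.~Okounkov, {\it Seiberg-Witten theory and random partitions}, hep-th/0306238.
\bibitem{NY} H.~Nakajima, K.~Yoshioka, {\it Instanton counting on blowup. I}, math/0306198.
\bibitem{FiSt} R.~Fintushel, R.~Stern, {\it The blowup formula for Donaldson invariants}, Ann. Math. 143 (1996) 529.
\bibitem{GNY} L.~G\"ottsche, H.~Nakajima, K.~Yoshioka, {\it Donaldson = Seiberg-Witten from Mochizuki's formula and instanton counting}, arXiv:1001.5024.
\bibitem{AvM} M.~Adler, P.~van Moerbeke, {\it The Toda lattice, Dynkin diagrams, singularities and Abelian varieties}, Invent. Math. 103 (1991) 223.
\bibitem{SeWi} G.~Segal, G.~Wilson, {\it Loop groups and equations of KdV type}, Publ. Math. IH\'ES 61 (1985) 5.
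\bibitem{Nak} A.~Nakayashiki, {\it Tau function approach to theta functions}, arXiv:1504.01186.
\bibitem{Shi} T.~Shiota, {\it Characterization of Jacobian varieties in terms of soliton equations}, Invent. Math. 83 (1986) 333.
\bibitem{Kri} I.~Krichever, {\it Characterizing Jacobians via trisecants of the Kummer variety}, Ann. Math. 172 (2010) 485.
\bibitem{MP} F.~Meng, M.~Popa, {\it The generic vanishing conjecture and singularities of theta divisors}, arXiv:2611.24361.
\bibitem{HJ} S.~Huang, Z.~Jiang, {\it GV-subschemes and hyperelliptic Jacobians}, arXiv:2611.15799.
\bibitem{GS} S.~Grushevsky, A.~Shatsila, {\it The $\Gamma_{00}$ conjecture and hyperelliptic Jacobians}, arXiv:2612.06158.
\bibitem{Mat} T.~Matsusaka, {\it On a characterization of a Jacobian variety}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 32 (1959) 1.
\bibitem{NYl} H.~Nakajima, K.~Yoshioka, {\it Lectures on instanton counting}, math/0311058.
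\bibitem{Ful} W.~Fulton, {\it Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{BL} C.~Birkenhake, H.~Lange, {\it Complex Abelian Varieties}, 2nd ed., Springer, 2004.
\bibitem{EKL} L.~Ein, O.~K\"uchle, R.~Lazarsfeld, {\it Local positivity of ample line bundles}, J. Diff. Geom. 42 (1995) 193.
\bibitem{Nakamaye} M.~Nakamaye, {\it Seshadri constants on abelian varieties}, Amer. J. Math. 118 (1996) 621.
\bibitem{Fay} J.~Fay, {\it Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.
\bibitem{Matone} M.~Matone, {\it Instantons and recursion relations in $N=2$ SUSY gauge theory}, hep-th/9506102.
\end{thebibliography}

\end{document}
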